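# Prisms in the bar construction and the splitting of necklaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon's theorem shares $n$ measures on an interval equally among $r$ thieves with $N=n(r-1)$ cuts. For prime powers $r$, we prove that there are always $r^{(1-o(1))N}$ ways to do so. This exponent is optimal; the earlier bounds give half of it. The proof uses cycles of small support in the bar construction of an elementary abelian group. For every $r$, we also find a splitting with $N$ cuts in which any two thieves alternate at most $n$ times, so that its word lies in the $n$-th layer of the surjection operad.

This note applies the combinatorics of Berger and Fresse [4] to fair division. We take two devices from their work: the triangulation of prisms by shuffles inside a homogeneous bar construction, and the filtration of words by complexity. The first gives the order of growth of the number of necklace splittings. The second gives a strengthening of Alon's existence theorem.

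## §1. Results

**1.1) *Divisions and words.*** — Let $\mathcal S$ be the set of finite unions of intervals in $[0,1]$, taken up to finite sets. The distance between $A$ and $B$ is the length $|A\triangle B|$. A *valuation* is a continuous function $v:\mathcal S\to\mathbf R$. It is *additive* if it is additive on disjoint unions. Finitely many non-atomic finite signed measures become additive valuations after a reparametrization of the interval.

A *division* among $r$ thieves is a step function $[0,1]\to\{1,\dots,r\}$, taken up to finitely many points. Its discontinuities are its *cuts*, its successive values form its *word*, and its fibres $A_1,\dots,A_r$ are the *shares*. It is *fair* for $v_1,\dots,v_n$ if $v_j(A_1)=\dots=v_j(A_r)$ for every $j$.

We set $N=n(r-1)$. For $n$ measures, a fair division with at most $N$ cuts exists by Alon's theorem [2].

**1.2) *The number of fair divisions.*** — A word $(g_0,\dots,g_N)$ is *fair* if there are points $0=t_0\le t_1\le\dots\le t_{N+1}=1$ such that giving $[t_i,t_{i+1}]$ to the thief $g_i$ is a fair division. When no fair division has fewer than $N$ cuts, distinct fair words give distinct fair divisions.

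Suppose that $n$ measures have positive densities on $n$ disjoint intervals and vanish elsewhere. Each interval must then contain $r-1$ cuts, and there are exactly $r\,((r-1)!)^n$ fair words. Whether this is the least possible number is the necklace counterpart of Sierksma's problem.

The best lower bounds known to us are, up to rounding:

- $r\,(r/2)^{N/2}$ for $r$ prime, by Vučić and Živaljević [12];
- $r\,(r/(k+1))^{N/2}$ for $r=p^k$, by Hell [9].

For large $r$ these are roughly the square root of the number in the example. Put $c_2=8$, and $c_p=12\log_2p$ for an odd prime $p$.

**1.3) Theorem.** — *Let $r=p^k$ be a prime power. Any $n$ valuations have at least*
$$r\,(r/c_p)^{N}$$
*fair words.*

Let $M(r,n)$ be the least possible number of fair words. We obtain
$$r\,(r/c_p)^N\ \le\ M(r,n)\ \le\ r\,((r-1)!)^n\ \le\ r\cdot r^N.$$
Since $c_p\le 12\log_2r$, the ratio $\log (M(r,n)/r)/(N\log r)$ tends to $1$ as $r$ tends to infinity through prime powers, uniformly in $n$. For the powers of a fixed prime, $M(r,n)$ is determined up to a factor $C^N$ with $C$ constant.

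We do not reach the exact value $r\,((r-1)!)^n$, and the theorem does not cover other integers $r$. For small $r$ the earlier bounds are better.

**1.4) *The join.*** — Identify the thieves with the group $G=(\mathbf Z/p)^k$. Let $W$ be the quotient of the regular representation $\mathbf R^G$ by the constants. Let $J$ be the join of $N+1$ copies of the set $G$, with the diagonal action. Its facets are the words $(g_0,\dots,g_N)$.

A point of such a facet, with barycentric coordinates $\lambda_i$, defines a division into successive intervals of lengths $\lambda_i$ given to the thieves $g_i$. The values $v_j(A_g)$ define a continuous equivariant map $J\to W^n$. A word is fair exactly when this map has a zero on the corresponding closed facet. So Theorem 1.3 follows from the next statement, which is proved in §§2–3.

**1.5) Theorem.** — *Every continuous $G$-equivariant map $J\to W^n$ has a zero on at least $r\,(r/c_p)^N$ closed facets.*

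**1.6) *The complexity filtration.*** — Two letters $i,j$ *alternate $s$ times* in a word if the subword formed by their occurrences changes letter $s$ times. The *complexity* of the word is the maximum of $s$ over all pairs.

The non-degenerate surjective words of complexity at most $n$ form the basis of the layer $F_n\mathcal X(r)$ of the surjection operad [4], [11]. They are also Davenport–Schinzel sequences of order $n$. From $n=3$ on, their maximal length grows faster than linearly in $r$ [8]. So a bound $n$ on the complexity does not imply the bound $N$ on the cuts. We obtain both bounds at once.

**1.7) Theorem.** — *Let $r\ge2$ be any integer. Let $v_1,\dots,v_n$ be valuations, all but at most one of them additive. There is a fair division with at most $n(r-1)$ cuts whose word has complexity at most $n$. If $r$ is prime, no additivity is needed.*

The example of 1.2 shows that neither bound can be lowered. The theorem and its discrete form are proved in §4.

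**1.8) Corollary.** — *An open necklace with $n$ kinds of beads, each occurring a multiple of $r$ times, can be shared equally among $r$ thieves with at most $n(r-1)$ cuts, so that any two thieves alternate at most $n$ times.*

## §2. Small cycles in the bar construction

**2.1) *The shuffle product.*** — Let $A$ be an abelian group. The normalized homogeneous bar complex of $A$ is spanned by the simplices $(g_0,\dots,g_j)$. Its quotient by the action of $A$ computes the homology of $A$. This quotient has a basis of words $[a_1|\cdots|a_j]$ with non-zero *letters* $a_i=g_i-g_{i-1}$.

The product of two words is the signed sum of their shuffles. These are the maximal simplices of a prism, as in the morphism $TC$ of [4]. The product is associative and graded commutative, and the differential is a derivation. For $A=A'\times A''$, the product of a cycle of $A'$ and a cycle of $A''$ represents their cross product.

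The property that matters here is that *a product of words involves no new letter*.

**2.2) Lemma.** — *There is a subset $S\subset\mathbf Z/p$, with $|S|=1$ if $p=2$ and $|S|\le2\log_2p$ if $p$ is odd, which has the following property. Let $d\ge0$, with $d$ even if $p$ is odd. Then a generator of $H_d(\mathbf Z/p;\mathbf F_p)$ is represented by a cycle whose words have all their letters in $S$.*

*Proof.* For $p=2$, take $[1|\cdots|1]$. Suppose that $p$ is odd, and work first over $\mathbf Z$. We have $\partial[a|b]=[a]+[b]-[a+b]$. Define 2-chains $y_m$, for $1\le m\le p$, by
$$y_1=0,\qquad y_{2m}=2y_m+[m|m],\qquad y_{2m+1}=y_{2m}+[2m|1].$$
By induction, $\partial y_m=m[1]-[m]$. So $y=y_p$ satisfies $\partial y=p[1]$.

The recursion reaches $p$ from $1$ in at most $2\log_2p$ steps. Let $S$ be the set of integers met before $p$. All the letters of $y$ lie in $S$.

Let $w$ be a word of length two. The symmetric group $\Sigma_j$ acts freely on the shuffles of $j$ copies of $w$, preserving the resulting word and its sign. Hence $w^j$ is divisible by $j!$. By the multinomial formula, $\gamma_j=y^j/j!$ is an integral chain. Its letters lie in $S$, and
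$$\partial\gamma_j=p\,[1]\,\gamma_{j-1}.$$
Thus $\gamma_j$ is a cycle modulo $p$.

It remains to see that its class is not zero. Write $\bar a\in\{0,\dots,p-1\}$ for the representative of $a$. The function
$$u(a,b)=(\bar a+\bar b-\overline{a+b})/p$$
is a symmetric integral cocycle. The relation $\partial y=p[1]$ gives $u(y)=1$. Up to a global sign, the cup power $u^j$ takes the value $\prod_i u(a_{2i-1},a_{2i})$ on $[a_1|\cdots|a_{2j}]$.

Expand $y^j$ as a sum of shuffles. Suppose that, in one of them, some pair of positions $(2i-1,2i)$ holds letters from two different copies of $y$. Exchange the two letters of the first such pair. This is an involution on these shuffles. It reverses the sign and, since $u$ is symmetric, preserves the value of $u^j$. So these terms cancel.

The remaining terms place the $j$ copies one after another, in any order. They contribute $j!\,u(y)^j$. Therefore $u^j(\gamma_j)=\pm1$. ∎

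**2.3) *The Euler class.*** — The representation $W^n$ of $G$ has dimension $N$, and it is orientable if $p$ is odd. Let $e\in H^N(G;\mathbf F_p)$ be its Euler class.

Let $u_1,\dots,u_k$ be the Euler classes of the coordinate characters of $G$. We use real characters if $p=2$ and complex characters otherwise. The $u_i$ generate a polynomial subalgebra of $H^*(G;\mathbf F_p)$. The class of $W$ is a product of non-zero linear forms in the $u_i$. There is one factor for each non-trivial character if $p=2$, and one for each conjugate pair if $p$ is odd.

Exactly $(p-1)p^{k-i}$ characters have their first non-zero coordinate in position $i$. Put
$$N_i=n(p-1)p^{k-i},\qquad\text{so that}\quad N_1+\dots+N_k=N.$$
The lexicographically leading monomial of $e$ then has a non-zero coefficient, and its factor in the variable $u_i$ has cohomological degree $N_i$.

**2.4) Lemma.** — *The bar complex of $G$ contains a mod $p$ cycle $z$ of degree $N$, formed of at most $(c_p/2)^N$ words, such that $\langle e,z\rangle\ne0$.*

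*Proof.* Lemma 2.2 gives a cycle $z_i$ of degree $N_i$ in the $i$-th factor of $G$. Let $z=z_1\cdots z_k$. By the Künneth formula, only the leading monomial of $e$ pairs non-trivially with $z$. Hence $\langle e,z\rangle\neq0$.

A word of $z$ is determined by choosing, for each position, a factor of $G$ and a letter of $S$. The $i$-th factor is chosen $N_i$ times. The number of words is therefore at most
$$\binom{N}{N_1,\dots,N_k}\,|S|^N.$$
The multinomial expansion of $(\sum_i2^{-i})^N\le1$ bounds the first factor by $2^{\sum_i iN_i}$. Moreover,
$$\sum_i iN_i=\sum_{j=1}^k\sum_{i\ge j}N_i=\sum_{j=1}^k n(p^{k-j+1}-1)\le\sum_{j=1}^kNp^{1-j}\le\frac{p}{p-1}\,N.$$
So there are at most $(2^{p/(p-1)}|S|)^N$ words. The base is $4$ for $p=2$. For odd $p$ it is at most $2^{5/2}\log_2p<6\log_2p$. ∎

## §3. The morphism to the join

All coefficients in this section lie in $\mathbf F_p$.

**3.1) *Definition.*** — Number the copies of $G$ in $J$ from $0$ to $N$. The simplices which use the copies $0,\dots,j$ span a submodule $\mathbf F_p[G]^{\otimes(j+1)}$ of $C_j(J)$. The boundary applies the augmentation to each tensor factor in turn, with alternating signs.

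Write $(g)$ for a basis element of $\mathbf F_p[G]$. For $j\le N$, set
$$\theta(g_0,\dots,g_j)=\delta_1\otimes\cdots\otimes\delta_j\otimes(g_j),\qquad \delta_i=(g_{i-1})-(g_i).$$
This map is equivariant and vanishes on degenerate simplices. It sends an $N$-simplex to a combination of at most $2^N$ facets.

**3.2) Lemma.** — *The map $\theta$ is a morphism of augmented complexes in degrees at most $N$.*

*Proof.* The augmentation kills each $\delta_i$, so
$$\partial\theta(g_0,\dots,g_j)=(-1)^j\,\delta_1\otimes\cdots\otimes\delta_j.$$
Let $T_i$ be the tensor obtained from $\theta(g_0,\dots,g_j)$ by omitting $\delta_i$. Under $\theta$, the face $0$ goes to $T_1$, and the face $i$ goes to $T_i+T_{i+1}$ for $0<i<j$. The face $j$ goes to $\delta_1\otimes\cdots\otimes\delta_{j-1}\otimes(g_{j-1})$. The alternating sum telescopes to
$$(-1)^j\,\delta_1\otimes\cdots\otimes\delta_{j-1}\otimes\big((g_{j-1})-(g_j)\big),$$
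as required. ∎

**3.3) *Proof of Theorem 1.5.*** — The group $G$ acts freely on the simplices of $J$. The quotient $J/G$ is a cell complex with $r^N$ cells of dimension $N$. Take $z$ as in Lemma 2.4. Then $\theta(z)$ is a cycle of $J/G$, supported on a set $\Sigma$ of at most $c_p^N$ top cells.

The classifying map $J/G\to BG$ induces an equivariant chain map from $C_*(J)$ to the homogeneous bar complex. Its composite with $\theta$ lifts the identity of $\mathbf F_p$. The bar complex is a free resolution, so this composite is equivariantly homotopic to the inclusion of the part of degree at most $N$. Thus $\theta(z)$ maps to the class of $z$, and $\langle e,\theta(z)\rangle\ne0$.

It follows that the bundle $J\times_GW^n$ has non-zero Euler class on the union of the closed cells of $\Sigma$. Hence *every* equivariant map $J\to W^n$ has a zero over one of these cells.

Now fix such a map $f$. Let $Z$ be the set of top cells of $J/G$ over whose closure $f$ has a zero. The group $G^{N+1}$ acts on $J$ by translating the copies of $G$ independently. This action commutes with the diagonal action and is transitive on facets.

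For $t\in G^{N+1}$, the map $f\circ t$ is equivariant, so $t\Sigma$ meets $Z$. Averaging over $t$ gives
$$1\le \frac{|\Sigma|\,|Z|}{r^N}.$$
Therefore $|Z|\ge(r/c_p)^N$. Each cell of $Z$ is the image of $r$ facets of $J$, and $f$ has a zero on each of them. ∎

**3.4) *Remarks.*** — The averaging argument is due to Vučić and Živaljević [12]. They apply it to joins of $p$-gons, which cost a factor of order $p$ for every two dimensions. This is the origin of the exponent $N/2$. The use of the Euler class for prime powers is standard; see [9].

The divided powers $\gamma_j$ are those of Cartan [6], and repeated doubling is a familiar way to present $\mathbf Z/p$ with few relations. Our contribution is to combine the two, so that the cycle is written with very few letters, and to carry it into the join at a cost of only $2^N$.

The papers [9] and [12] use the same count of zeros for Tverberg partitions. Theorem 1.5 is stated for arbitrary equivariant maps, which is the form needed there. We treat only divisions of an interval in this note.

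## §4. Divisions of bounded complexity

**4.1) *The complex of divisions.*** — Consider the simplicial set whose $j$-simplices are the words of length $j+1$ in $r$ letters. Its realization is the set of divisions of $[0,1]$: barycentric coordinates give the lengths, faces delete pieces of length zero, and degeneracies split a piece.

The words of complexity at most $n$ form a finite subcomplex $D_n(r)$. By compactness, its topology is the one defined by the distances between shares. Its $j$-skeleton consists of the divisions with at most $j$ cuts. Inside the simplex of a surjective word, the divisions whose shares all have length $1/r$ form the prism attached to this word in [4].

For a prime $p$, let $K_p$ be the $n(p-1)$-skeleton of $D_n(p)$. The group $\mathbf Z/p$ acts freely on it. Here $W$ denotes $\mathbf R^p$ modulo the constants.

**4.2) Lemma.** — *The mod $p$ Euler class of $W^n$ is non-zero on $K_p/(\mathbf Z/p)$.*

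*Proof.* View a point of the configuration space $F(\mathbf R^{n+1},p)$ as a tuple of distinct polynomials $f_1,\dots,f_p$ of degree at most $n$. Give $t\in[0,1]$ to the thief $i$ for which $f_i(t)$ is least. Each alternation of $i$ and $j$ forces a sign change of $f_i-f_j$, so this division has complexity at most $n$. The shares depend continuously on the polynomials, by dominated convergence. We obtain an equivariant map $F(\mathbf R^{n+1},p)\to D_n(p)$.

We use the following theorem ([5], Theorem 6.1; see also [7]). The map
$$H^j(\mathbf Z/p;\mathbf F_p)\to H^j\big(F(\mathbf R^{n+1},p)/(\mathbf Z/p);\mathbf F_p\big)$$
is injective for $j\le n(p-1)$.

By 2.3, the Euler class of $W^n$ is a non-zero class of degree $n(p-1)$. It is therefore non-zero on $D_n(p)/(\mathbf Z/p)$. Restriction to the $n(p-1)$-skeleton is injective in this degree. ∎

The map $K_p\to W^n$ defined by $n$ valuations must thus have a zero. This proves Theorem 1.7 for prime $r$.

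**4.3) *Barriers.*** — From now on, $v_1,\dots,v_{n-1}$ are additive.

A division $\delta\in K_p$ induces a division $A_1,\dots,A_p$ of any $A\in\mathcal S$: give $t\in A$ to the thief who owns $|A\cap[0,t]|/|A|$ in $\delta$. If $A$ is empty, so are all the $A_i$. The sets $A_i$ depend continuously on $(A,\delta)$. For $|A|>0$ this follows from dominated convergence, and at the empty set it follows from $|A_i|\le|A|$.

Call a closed subset $Z\subset\mathcal S\times[-1,1]$ a *barrier* if it misses $\mathcal S\times\{\pm1\}$ and meets every path from $\mathcal S\times\{-1\}$ to $\mathcal S\times\{1\}$. The graph of $\tanh v_n$ is a barrier.

Given a barrier $Z$, let $Z^{(p)}$ be the set of pairs $(A,y)$ for which some $\delta\in K_p$ satisfies
$$v_j(A_1)=\dots=v_j(A_p)\quad(j<n),\qquad (A_i,y)\in Z\quad(1\le i\le p).$$

**4.4) Lemma.** — *If $Z$ is a barrier, so is $Z^{(p)}$.*

*Proof.* The set $Z^{(p)}$ is closed because $K_p$ is compact, and it misses $\mathcal S\times\{\pm1\}$.

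The path $t\mapsto(B\cap[0,t])\cup(A\cap[t,1])$ joins $A$ to $B$ within distance $|A\triangle B|$ of $A$. So $\mathcal S$ is locally path connected, and the path components of the complement of $Z$ are open.

Let $g$ be the distance to $Z$, with a minus sign on the components which meet $\mathcal S\times\{-1\}$. This function is continuous and vanishes exactly on $Z$. It is negative for $y=-1$ and positive for $y=1$.

Suppose that a path $(A(s),y(s))$, $0\le s\le1$, goes from $y=-1$ to $y=1$ and avoids $Z^{(p)}$. The values $v_j(A(s)_i)$ for $j<n$, together with the values $g(A(s)_i,y(s))$, define a nowhere vanishing equivariant map
$$K_p\times[0,1]\longrightarrow W^{n-1}\oplus\mathbf R^p=W^n\oplus\mathbf R.$$
The last coordinate is the mean of the values of $g$. It is negative at $s=0$ and positive at $s=1$.

Hence the two polar sections of the sphere bundle of $W^n\oplus\mathbf R$ over $K_p/(\mathbf Z/p)$ are homotopic. The Thom class of $W^n$ pulls back to zero along one of them and to the Euler class along the other. This contradicts Lemma 4.2. ∎

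**4.5) *Proof of Theorem 1.7.*** — Write $r=p_1\cdots p_l$ as a product of primes. Starting from the graph of $\tanh v_n$, apply Lemma 4.4 successively with $p_1,\dots,p_l$. The last barrier meets the vertical path over the set $[0,1]$, at some height $y$.

Unwinding the definitions gives a tree of successive divisions with $r$ final shares. Each final share $A$ satisfies $\tanh v_n(A)=y$. By additivity it also satisfies $v_j(A)=v_j([0,1])/r$ for $j<n$. So the division is fair.

A vertex of the tree with $p$ children adds at most $n(p-1)$ cuts. The numbers $p-1$ sum to $r-1$ over the vertices, so there are at most $n(r-1)$ cuts in all.

Two thieves part at a unique vertex. Their shares are contained in two parts of the division made at this vertex, and these parts alternate at most $n$ times. ∎

**4.6) *Proof of Corollary 1.8.*** — Replace the beads by equal intervals and apply Theorem 1.7 to the $n$ resulting measures. For each kind, the fractions of beads received by the thieves form a non-negative matrix with integral row and column sums. By the integrality theorem for flows, there is an integral matrix with the same sums whose support is contained in that of the first.

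This gives each bead to a thief who already had part of it. The new word is a subword of the old one, so neither the number of cuts nor the complexity increases. ∎

**4.7) *Remarks.*** — Karasev, Hubard and Aronov [10] used lower envelopes of polynomials to split measures on an interval. They observed that this leads to Davenport–Schinzel sequences and does not recover Alon's number of cuts. The additional step here is to pass from polynomials to the complex of all words of complexity at most $n$, where one can restrict to a skeleton.

The barrier argument is that of Akopyan, Avvakumov and Karasev [1]. The case $n=1$ of Theorem 1.7 is due to Avvakumov and Karasev [3]. We do not know whether two non-additive valuations can be allowed for every $r$.
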